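# Selective Call Out with Token Buckets: Foresight Is Worth Only a Polylogarithmic Factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** An ad exchange may solicit bids from each ad network only at a limited rate, which is enforced by a token bucket. Known call out policies need buckets of size $1/\epsilon$ to come within $\epsilon$ of the time average relaxation. For a given traffic distribution much smaller buckets may suffice, but the optimal policy solves a control problem with exponentially many states.

We give a polynomial time online policy that, for every distribution and every number of networks, comes within $\epsilon$ of the best policy that *knows all future impressions*. It uses the same rates, and its buckets are larger by only a polylogarithmic factor. If an impression may be sent to $k$ networks, the buckets also need $\tilde O(\sqrt k)$ extra tokens, and we show that this term is necessary. The result follows from a general reduction from offline to online control of queues with independent, identically distributed inputs. The same method gives a gap of $O((d/\kappa)\log^2 n)$ for two choice allocation of polynomially many balls on a $d$-regular, $\kappa$-edge-connected graph.

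## 1 Introduction

When a viewer opens a web page, an ad exchange asks some ad networks for bids and auctions the impression among them. A network can answer only a fraction of these requests, or *call outs*, and it cannot absorb long bursts of them. Chakraborty, Even-Dar, Guha, Mansour and Muthukrishnan [6] formulated the problem of choosing whom to call. They described the limits of a network by a token bucket, which has a rate $\rho$ and a size $\sigma$. Their policies solve the relaxation in which only the rates are enforced, and then drop the call outs that find an empty bucket. This loses at most a $1/(\sigma-1)$ fraction of the value.

That bound does not say how close a policy is to the best one for the token bucket problem itself. The bucket size is the burst that a network must buffer, so it is the quantity one wants to keep small. We therefore ask: *can an efficient policy reach any attainable value with buckets nearly as small as those of the optimal policy, whatever the traffic distribution?* The setting resembles the Adwords problem [8, 15], but it differs in three ways.

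First, tokens perish. A large budget averages out the randomness of the arrivals, so one fixed vector of prices is nearly optimal. A bucket stays small however long the exchange runs, and the policy must keep reacting to its level.

Second, the bucket size needed for a loss of $\epsilon$ depends strongly on the distribution. In queueing models of this kind it can grow like $1/\epsilon$, like $1/\sqrt\epsilon$ [4, 18], or polylogarithmically in $1/\epsilon$ [13, 18]. The known improvements over $1/\epsilon$ assume that the relaxation is smooth or polyhedral near its optimum. Their constants depend on this geometry and on the number of queues.

Third, the buckets interact. A shortage at one network can be relieved by moving impressions to a second, whose impressions move to a third. The optimal policy is a function of all $n$ bucket levels.

We answer the question affirmatively, up to polylogarithmic factors, when the number of call outs per impression is bounded. In fact we compete with a policy that sees the whole sequence of impressions in advance.

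### 1.1 Call Out with Token Buckets: The Model

There are $n$ ad networks and a finite set $U$ of impression types. Each time step proceeds as follows.

1. An impression of type $j$ arrives, drawn independently from an unknown distribution $q$ on $U$.
2. The exchange picks an *option* $o$ from a finite menu $O_j$. The option names a set $S_o$ of at most $k$ networks. Every menu contains an *empty option*, with $S_o=\emptyset$.
3. The networks in $S_o$ are called out, and the exchange earns the expected value $v_o\in[0,1]$.

The menus are disjoint and are listed explicitly. We write $O=\bigcup_jO_j$ and $m=|O|$. A step with no arrival is a type whose only option is empty.

**(i) Objective Functions.** The values $v_o$ are arbitrary, and an option may also fix a reserve price or posted prices. So the three objectives of [6] are included: total value, generalized second price revenue with a reserve, and posted price revenue. No assumption on the bid distributions is needed. If all sets of at most $k$ networks are allowed, the menus have polynomial size for constant $k$.

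**(ii) Call Out Constraints.** Network $i$ has a rate $\rho_i\in[0,1]$ and a bucket size $\sigma_i\ge1$. A sequence of options *respects the buckets $\sigma$* if any $w$ consecutive steps contain at most $\sigma_i+\rho_iw$ call outs to $i$, for all $i$ and $w$. The rates are never changed in this paper.

**(iii) Comparison Class.** An *online* policy decides before it sees the next impression. Its *performance* is its long run expected value per step.

**Definition 1.** A *clairvoyant* policy sees the entire sequence of types before choosing any option. $\mathrm{OPT}(\sigma)$ is the limit, as $N\to\infty$, of the best expected value per step of a clairvoyant policy that respects $\sigma$ over $N$ steps.

The best expected total value is subadditive in $N$. Hence the limit exists, and the total is at least $N\cdot\mathrm{OPT}(\sigma)$ for every $N$. No online policy that respects $\sigma$ does better than $\mathrm{OPT}(\sigma)$. In turn, $\mathrm{OPT}(\sigma)$ is at most the time average relaxation

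$$\mathrm{LP}=\max\Big\{\sum_o\pi_ov_o\ :\ \pi\ge0,\quad \sum_{o\in O_j}\pi_o=q_j\ \ \forall j,\quad \sum_{o:\,i\in S_o}\pi_o\le\rho_i\ \ \forall i\Big\}.$$

The *loss* of a policy is $\mathrm{LP}$ minus its performance.

### 1.2 Our Results, Roadmap and Other Related Work

All constants hidden in $O(\cdot)$ are absolute.

**Theorem 1.** *Let $0<\epsilon\le\frac12$, let $\epsilon\le\theta\le1$, and put $\Lambda=\ln(m\sum_i\sigma_i/\epsilon)$. There is an online policy that respects buckets of size*
$$\sigma_i'=O\big((\sigma_i\Lambda^{3/2}+\sqrt k\,\Lambda^{5/2})/\theta\big)$$
*and has loss at most $\theta\,(\mathrm{LP}-\mathrm{OPT}(\sigma))+\epsilon$. It does not know $q$. Its initial sample and its running time are polynomial in $m$, $\sum_i\sigma_i$ and $1/\epsilon$.*

With $\theta=1$ the performance is at least $\mathrm{OPT}(\sigma)-\epsilon$. With $\theta=\frac12$, if a clairvoyant policy with buckets $\sigma$ has loss at most $2\epsilon$, then so does ours. Thus, for constant $k$, the policy attains the optimal tradeoff between loss and bucket size on every instance, up to polylogarithmic factors.

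Theorem 1 comes from a statement about arbitrary queues. Let option $o$ add a vector $a_o\in[-1,1]^n$ to $n$ queues, so that $Q_0=0$ and $Q_t=(Q_{t-1}+a_{o_t})^+$. Let $R\ge1$ bound the Euclidean distance between any two of the vectors $a_o$. This is the basic model of stochastic network optimization [19].

**Theorem 2.** *Fix a horizon $N$ and put $\Lambda=\ln(2mnN)$. Suppose a clairvoyant policy satisfies $\mathbf E[Q_t(i)^2]\le\sigma_i^2$ for all $t\le N$ and all $i$. Then there is an online policy whose expected total value is smaller by at most $1$ and which, with probability at least $1-1/N$, keeps*
$$Q_t(i)=O\big(\sigma_i\Lambda^{3/2}+R\Lambda^{5/2}\big)\qquad\text{for all }t\le N\text{ and all }i.$$
*Given $q$, $\sigma$ and the clairvoyant policy as a black box, it is constructed in randomized polynomial time. The clairvoyant policy may be fractional.*

The method also gives explicit bounds. Suppose each impression is acceptable to two networks, which are the ends of a random edge of a graph. This is the graphical two choice problem.

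**Theorem 3.** *Let $G$ be a simple $d$-regular, $\kappa$-edge-connected graph on $n$ bins, with $\kappa\ge1$. Each of $N$ balls arrives with a uniformly random edge and must be placed at one of its ends. There is an online policy that, with probability at least $1-1/(nN)$, keeps every load within $O\big(\frac d\kappa\log n\,\log(nN)\big)$ of the average at all times.*

Bansal and Feldheim [2] proved the bound $O(\frac d\kappa\log^4n\log\log n)$, which holds at any fixed time, however large. Theorem 3 gives $O(\frac d\kappa\log^2n)$ for polynomially many balls.

Finally, the term $\sqrt k$ in Theorem 1 is necessary, even with unlimited computation.

**Theorem 4.** *For every large $k$ there is an instance with $n=2k$, $m\le k^4$ and $\mathrm{OPT}(1,\dots,1)=\mathrm{LP}$ in which every online policy with buckets of size at most $c\sqrt{k/\log k}$ has loss at least $1/k$. Here $c>0$ is an absolute constant.*

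**Roadmap:** Section 2 fixes notation. Section 3 introduces a semidefinite program and turns any solution into an online policy. Section 4 is the main step: it shows that a clairvoyant policy yields a solution. Section 5 proves Theorems 1 and 2, and Section 6 proves Theorem 3. Theorem 4 is proved in Appendix A.

**Other Related Work:** The closest result on the value of foresight is due to Spencer, Sudan and Xu [21]. For admission control at a single queue in heavy traffic, they showed that the best online queue length grows logarithmically while the clairvoyant one stays bounded. We know of no earlier bound that covers all distributions and is polylogarithmic in the number of queues.

Regret with replenishing budgets is studied in [7]. The choice of bidders for a single auction is studied in [11, 16, 20]. That difficulty is separate from ours, and explicit menus set it aside.

Several of our tools have known sources. Tilting a random choice against the accumulated error is used in online thinning [9] and, with a linear tilt, in the self-balancing walk [1]; see also [3]. In vector balancing every vector comes with its negative, whereas here an impression may force an increment that only other types can undo. Our semidefinite program is a Lyapunov inequality of the kind used in linear control [5]. Inequality (7) below is a form of the level-one inequality [22]. Section 6 uses the duality for factorization norms, as in [14].

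## 2 Preliminaries

We work in the queueing model of Theorem 2, with a fixed horizon $N$ and all $q_j>0$. Unrolling the recursion gives

$$Q_t(i)=\max_{0\le s\le t}\ \sum_{s<r\le t}a_{o_r}(i).\tag{1}$$

For call outs, take $a_o=\mathbf 1_{S_o}-\rho$ and $R=\sqrt{2k}$. By (1), the buckets $\sigma$ are respected exactly when $Q_t\le\sigma$ for all $t$.

To account for unused tokens, we add a *valve* $i$ for each queue, with vector $a_i=e_i$. Let $O^+$ consist of the options and the $n$ valves. Put $q_o=q_j$ for $o\in O_j$, and $q_o=1$ for a valve.

A *plan* is a vector $\pi\in[0,1]^{O^+}$ with $\sum_{o\in O_j}\pi_o=q_j$ for all $j$. Its restriction to $O$ is a probability distribution. Let $V_\pi$ be the covariance matrix of $a_o$ under this distribution. The *value* and the *drift* of the plan are

$$\mathrm{val}(\pi)=\sum_{o\in O}\pi_ov_o,\qquad \mu_\pi=\sum_{o\in O^+}\pi_oa_o .$$

We write $\preceq$ for the semidefinite order and $\langle A,B\rangle=\mathrm{tr}(A^{\top}B)$.

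We use Freedman's inequality [10]. If martingale differences are bounded by $b$ in absolute value and their conditional variances always sum to at most $v$, then their sum exceeds $x$ in absolute value with probability at most $2\exp(-x^2/(2v+2bx/3))$.

## 3 The Online Problem

If options are drawn independently according to a plan, the queues can wander to distance $\sqrt N$. We tilt the probabilities by a linear function of the accumulated error. The error has mean zero, so the tilt leaves the expected value unchanged.

**The Semidefinite Program:** A *certificate* for a plan $\pi$ consists of a symmetric $n\times n$ matrix $X$ and vectors $y_o\in\mathbb R^n$ for $o\in O^+$. With $C=\sum_{o\in O^+}\pi_oa_oy_o^{\top}$, we require:

- **(C1)** $\sum_{o\in O_j}\pi_oy_o=0$ for every type $j$.
- **(C2)** $y_oy_o^{\top}\preceq X$ for every $o\in O^+$.
- **(C3)** $C+C^{\top}+X/N\succeq V_\pi$.
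- **(C4)** $X\succeq R^2I$.

**Interpretation and the Call Out Algorithm:** The matrix $X$ gives the scale of the error in each direction. Constraint (C3) says that the restoring force offsets the noise, and (C2) keeps the tilts small.

Fix $K\ge2$, and put $B=CX^{-1}/K$ and $\lambda=1-1/(KN)$. By (C3),

$$(I+B)X(I+B)^{\top}\succeq X+(C+C^{\top})/K\succeq\lambda X+V_\pi/K.\tag{2}$$

In particular $I+B$ is invertible. Let $A=(I+B)^{-1}$. The algorithm starts from $x_0=0$ and acts as follows at step $t$.

1. Compute $z_t=Ax_{t-1}$ and $\varphi_t(o)=-y_o^{\top}X^{-1}z_t/K$ for all $o\in O^+$. If some $|\varphi_t(o)|>1$, *halt*, and choose arbitrary options from then on.
2. On an arrival of type $j$, choose $o_t=o\in O_j$ with probability $\pi_o(1+\varphi_t(o))/q_j$. By (C1), these probabilities sum to $1$.
3. Set $x_t=x_{t-1}+a_{o_t}+\sum_i\pi_i(1+\varphi_t(i))e_i-\mu_\pi$.

**Analysis:**

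**Lemma 3.1.** *Let $\delta=2N(m+2n)e^{-K/9}$. With probability at least $1-\delta$, the algorithm does not halt and, for all $t\le N$ and all $i$,*
$$|x_t(i)|\le(K+1)\sqrt{X_{ii}},\qquad Q_t(i)\le2(K+1)\sqrt{X_{ii}}+N\mu_\pi(i)^+ .$$
*Its expected total value is at least $N\,\mathrm{val}(\pi)-N(N+1)\delta$.*

**Proof:** While the algorithm runs,
$$\mathbf E[x_t\mid\text{past}]=x_{t-1}+\sum_{o\in O^+}\pi_o\varphi_t(o)a_o=x_{t-1}-Bz_t=z_t.$$
So $x_t=z_t+\zeta_t$, where $\zeta_t=a_{o_t}-\mathbf E[a_{o_t}\mid\text{past}]$. We have $\|\zeta_t\|_2\le R$. Each option has conditional probability at most $2\pi_o$, so the conditional covariance of $\zeta_t$ is at most $2V_\pi$.

For the analysis, put $\zeta_t=0$ from the halting step on. Continue the recursion $z_{t+1}=A(z_t+\zeta_t)$, and keep defining $\varphi_t$ from $z_t$. Then $z_t=\sum_{s<t}A^{t-s}\zeta_s$ for all $t$.

By (2), $\lambda AXA^{\top}+AV_\pi A^{\top}/K\preceq X$. Iterating this $r$ times gives
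$$\lambda^rA^rX(A^r)^{\top}+\frac1K\sum_{l=1}^r\lambda^{l-1}A^lV_\pi(A^l)^{\top}\preceq X.$$
For $r\le N$ we have $\lambda^r\ge\frac12$. Therefore

$$A^rX(A^r)^{\top}\preceq2X,\qquad\sum_{l=1}^rA^lV_\pi(A^l)^{\top}\preceq2KX.\tag{3}$$

Fix $t$ and a vector $w$ with $w^{\top}Xw\le1$. The terms $w^{\top}A^{t-s}\zeta_s$ are martingale differences. By (C4) and (3), each is at most $R\|(A^{t-s})^{\top}w\|_2\le\sqrt2$ in absolute value. By (3), their conditional variances sum to at most $4K$. Freedman's inequality gives
$$\Pr[\,|w^{\top}z_t|>K\,]\le2e^{-K/9}.$$

Apply this for all $t\le N$ to the $m+n$ vectors $X^{-1}y_o$, which qualify by (C2), and to the $n$ vectors $e_i/\sqrt{X_{ii}}$. With probability at least $1-\delta$, all $|\varphi_t(o)|\le1$ and all $|z_t(i)|\le K\sqrt{X_{ii}}$. Since $R\le\sqrt{X_{ii}}$, the bound on $x_t$ follows. The valve terms in step 3 are then nonnegative, so
$$\sum_{s<r\le t}a_{o_r}(i)\le x_t(i)-x_s(i)+(t-s)\mu_\pi(i).$$
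Now (1) gives the bound on $Q_t$.

Finally, let $G_t=\sum_{o\in O}\pi_ov_o(1+\varphi_t(o))$. While the algorithm runs, $G_t$ is the conditional expected value of step $t$. Since $\mathbf Ez_t=0$, we have $\mathbf EG_t=\mathrm{val}(\pi)$. Also $|\varphi_t(o)|\le\sqrt2N/K\le N$ always, so $|G_t|\le N+1$. Values are nonnegative, so step $t$ earns at least $\mathrm{val}(\pi)-(N+1)\delta$ in expectation. $\square$

## 4 The Clairvoyant Problem

Fix a fractional clairvoyant policy with $\mathbf E[Q_t(i)^2]\le\sigma_i^2$ for all $t$ and $i$. At step $t$ it chooses a probability vector $f_t$ on $O_{j_t}$, extended by zero to $O$. This vector may depend on all of $j_1,\dots,j_N$ and on independent coins. The increment of the queues is $\sum_{o\in O}f_t(o)a_o$.

For a valve $i$, let $f_t(i)\in[0,1]$ be the amount that is added to queue $i$ by taking the positive part. Then

$$Q_t-Q_{t-1}=\sum_{o\in O^+}f_t(o)a_o.\tag{4}$$

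Let $\tau$ be an independent uniform time in $\{1,\dots,N\}$. The frequencies $\bar\pi_o=\mathbf Ef_\tau(o)$ form a plan. The policy has expected total value $N\,\mathrm{val}(\bar\pi)$, and $\mu_{\bar\pi}=\mathbf EQ_N/N\le\sigma/N$.

Throughout this section $0<\beta\le1$, $0<\gamma\le1/e$, $\ell=\ln(1/\gamma)$ and $H=1+\lfloor\log_2N\rfloor$. We fix any plan $\pi$ with

$$\pi_o\ge\beta(\bar\pi_o+\gamma q_o)\qquad\text{for all }o\in O^+.\tag{5}$$

**Lemma 4.1.** *The plan $\pi$ has a certificate with $X_{ii}=O\big(\beta^{-2}(\ell\sigma_i^2+\ell^2HR^2)\big)$ for all $i$.*

The noise $V_\pi$ has two sources: the random type, and the random choice within a menu. The first is the difficult one. To describe it, define

$$\bar b_j=\frac1{q_j}\sum_{o\in O_j}\bar\pi_oa_o,\qquad\xi_j=\bar b_j-\sum_{j'}q_{j'}\bar b_{j'},\qquad\Gamma=\sum_jq_j\xi_j\xi_j^{\top}.$$

The vectors $\xi_j$ have mean zero and norm at most $R$. Put
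$$u_i=\beta^{-2}(512\,\ell\sigma_i^2+12\,\ell^2HR^2).$$
We first show that every weighted combination of the constraints can be met, with $\Gamma$ in place of $V_\pi$.

**Lemma 4.2.** *For every $W\succeq0$ and every diagonal $D\succ0$ there is a pair $(X,y)$ that satisfies (C1), (C2) and*
$$\langle W,\,C+C^{\top}+X/N\rangle\ge\langle W,\Gamma\rangle,\qquad\langle D,X\rangle\le\sum_iD_{ii}u_i.$$

The idea is as follows. Over a long enough window, the sum of the vectors $\xi_{j_t}$ is larger than the queues. The clairvoyant choices must therefore be negatively correlated with this sum. We take these correlations as the vectors $y_o$. It does not matter whether a choice responds to the past or to the future, because a certificate has no direction of time.

**Proof of Lemma 4.2:**

**Decoupling.** Choose an invertible matrix $F$ with $D=F^{\top}F$ and $W=F^{\top}\mathrm{diag}(W_\alpha)F$, where all $W_\alpha\ge0$. Such an $F$ is obtained by diagonalizing $D^{-1/2}WD^{-1/2}$ orthogonally. For a vector $x$ and a matrix $P$, write $x^\alpha=(Fx)_\alpha$ and $P^{\alpha\alpha}=(FPF^{\top})_{\alpha\alpha}$. Then
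$$\langle D,P\rangle=\sum_\alpha P^{\alpha\alpha},\qquad\langle W,P\rangle=\sum_\alpha W_\alpha P^{\alpha\alpha}.$$
Put $s_\alpha^2=\Gamma^{\alpha\alpha}$ and $M_\alpha^2=\mathbf E(Q_\tau^\alpha)^2+\mathbf E(Q_N^\alpha)^2$. These satisfy

$$\sum_\alpha M_\alpha^2\le2\sum_iD_{ii}\sigma_i^2,\qquad\sum_\alpha s_\alpha^2\le R^2\,\mathrm{tr}D.\tag{6}$$

Call $\alpha$ *active* if $2^hs_\alpha^2\ge16M_\alpha^2$ for some $h\in\{0,\dots,H-1\}$, and let $T_\alpha$ be the least such $2^h$. An active $\alpha$ has $T_\alpha s_\alpha^2\le32M_\alpha^2+s_\alpha^2$. An inactive $\alpha$ has $Ns_\alpha^2\le32M_\alpha^2$.

Let $\Pi_h$ be the linear map that keeps the coordinates $x^\alpha$ with $\alpha$ active and $T_\alpha\ge2^h$, and sets the others to zero. Let $\Pi_*=I-\Pi_0$, which keeps the inactive coordinates.

**The vectors $y_o$.** Take an independent uniform offset $\omega\in\{0,\dots,2^{H-1}-1\}$. The *blocks of level $h$* are obtained by cutting $\{1,\dots,N\}$ after every $t<N$ with $t\equiv\omega\pmod{2^h}$. These partitions are nested, and a block of level $h$ has at most $2^h$ elements. Let $h(t,s)$ be the least level at which $t$ and $s$ share a block. Summing over those $s$ for which this level exists, put
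$$Z_t=\sum_s\Pi_{h(t,s)}\,\xi_{j_s},\qquad Z_t'=Z_t-\Pi_0\xi_{j_t}.$$
For active $\alpha$, the coordinate $Z_t^\alpha$ is the sum of $\xi_{j_s}^\alpha$ over the block of level $\log_2T_\alpha$ that contains $t$. For inactive $\alpha$ it is zero. The vector $Z'_t$ omits the term $s=t$. Define
$$\pi_oy_o=-\mathbf E[f_\tau(o)Z_\tau']\ \ \text{for an option},\qquad\pi_oy_o=-\mathbf E[f_\tau(o)Z_\tau]\ \ \text{for a valve}.$$
We have $\sum_{o\in O_j}f_\tau(o)=\mathbf 1[j_\tau=j]$ and $\mathbf E[Z'_\tau\mid j_\tau]=0$. So (C1) holds.

**The restoring force.** By (4) and the definition of $\bar b_j$,
$$C=\Gamma\Pi_0^{\top}-\mathbf E\big[(Q_\tau-Q_{\tau-1})Z_\tau^{\top}\big].$$
For inactive $\alpha$ this gives $C^{\alpha\alpha}=0$.

Fix an active $\alpha$, write $T=T_\alpha$, and consider the blocks of level $\log_2T$. For a block $J$, let $\Delta_J$ be the change of $Q^\alpha$ across $J$, and let $S_J=\sum_{s\in J}\xi_{j_s}^\alpha$. The types are independent, so $\mathbf E\sum_JS_J^2=Ns_\alpha^2$. Each $t<N$ is a cut with probability $1/T$, and $T\le N$, so
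$$\mathbf E\sum_J\Delta_J^2\le\frac4T\sum_{t<N}\mathbf E(Q_t^\alpha)^2+2\,\mathbf E(Q_N^\alpha)^2\le\frac{4N}TM_\alpha^2.$$
By Cauchy–Schwarz and the choice of $T$,
$$C^{\alpha\alpha}=s_\alpha^2-\frac1N\,\mathbf E\sum_J\Delta_JS_J\ \ge\ s_\alpha^2-\frac{2M_\alpha s_\alpha}{\sqrt T}\ \ge\ \frac{s_\alpha^2}2 .$$

**The matrix $X$.** Let
$$X_1=\sum_{h=0}^{H-1}\Pi_h\big(\ell\,2^h\Gamma+\ell^2R^2I\big)\Pi_h^{\top},\qquad X=\frac4{\beta^2}X_1+N\,\Pi_*\Gamma\Pi_*^{\top}.$$
For inactive $\alpha$ we have $X^{\alpha\alpha}/N\ge s_\alpha^2$. Hence $2C^{\alpha\alpha}+X^{\alpha\alpha}/N\ge s_\alpha^2$ for every $\alpha$. Multiplying by $W_\alpha$ and summing gives the first inequality of the lemma.

For the second, note that $\sum_{h:\,2^h\le T_\alpha}2^h\le2T_\alpha$ and $\langle D,\Pi_h\Pi_h^{\top}\rangle\le\mathrm{tr}D$. Thus
$$\langle D,X\rangle\le\frac4{\beta^2}\Big(2\ell\sum_{\alpha\text{ active}}(32M_\alpha^2+s_\alpha^2)+\ell^2HR^2\,\mathrm{tr}D\Big)+32\sum_{\alpha\text{ inactive}}M_\alpha^2 .$$
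By (6), this is at most $\sum_iD_{ii}u_i$.

**The tilts are small.** It remains to prove (C2). Fix $w$ with $w^{\top}X_1w\le1$. For a valve $o$, let $Y=w^{\top}Z_\tau$. For an option $o\in O_j$, let $Y=w^{\top}Z'_\tau$, and take all expectations in this step conditional on $j_\tau=j$.

In both cases, given $\tau$ and $\omega$, the variable $Y$ is a sum of independent terms $w^{\top}\Pi_h\xi_{j_s}$ of mean zero. At most $2^h$ of the terms have level $h$. By the definition of $X_1$, each term is at most $1/\ell$ in absolute value, and the variances sum to at most $1/\ell$. Since $e^x\le1+x+x^2$ for $|x|\le1$, we get $\mathbf Ee^{\ell Y}\le e^\ell$.

Now $0\le f_\tau(o)\le1$, and $(Y-2)^+\le e^{\ell(Y-2)}$ because $\ell\ge1$. Hence

$$\mathbf E[f_\tau(o)Y]\le2\,\mathbf Ef_\tau(o)+\mathbf E(Y-2)^+\le2\bar\pi_o/q_o+\gamma.\tag{7}$$

The same holds with $-w$ in place of $w$. Multiplying by $q_o$ and using (5), we obtain $|w^{\top}y_o|\le2/\beta$. As $w$ was arbitrary, $y_oy_o^{\top}\preceq4\beta^{-2}X_1\preceq X$. $\square$

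We can now prove the main lemma.

**Proof of Lemma 4.1:** Let $\mathcal S$ be the set of pairs $(P,r)$, with $P$ symmetric and $r\in\mathbb R^n$, for which some $(X,y)$ satisfies (C1), (C2) and
$$P\preceq C+C^{\top}+X/N,\qquad X_{ii}\le r_i\ \text{ for all }i.$$
This set is convex and nonempty. It is closed, because under (C2) a bound on the diagonal of $X$ bounds both $X$ and $y$.

Suppose $(\Gamma,u)\notin\mathcal S$. Then there are a symmetric $W$ and a diagonal $D$ with
$$\sup_{(P,r)\in\mathcal S}\Big(\langle W,P\rangle-\sum_iD_{ii}r_i\Big)<\langle W,\Gamma\rangle-\sum_iD_{ii}u_i.$$
The supremum is finite, which forces $W\succeq0$ and $D\succeq0$. Since $r\ge0$ on $\mathcal S$, the inequality survives adding a small multiple of $I$ to $D$. This contradicts Lemma 4.2. So some $(X,y)$ satisfies (C1), (C2), $C+C^{\top}+X/N\succeq\Gamma$ and $X_{ii}\le u_i$.

We now add the noise within the menus. Let
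$$b_j=\frac1{q_j}\sum_{o\in O_j}\pi_oa_o,\qquad V_0=\sum_j\sum_{o\in O_j}\pi_o(a_o-b_j)(a_o-b_j)^{\top}.$$
By $\pi\ge\beta\bar\pi$ and Jensen's inequality, $V_0\succeq\beta\sum_jq_j(\bar b_j-b_j)(\bar b_j-b_j)^{\top}$. Therefore
$$V_\pi=V_0+\mathrm{Cov}(b_j)\preceq V_0+2\Gamma+2\,\mathrm{Cov}(b_j-\bar b_j)\preceq2\Gamma+\frac3\beta V_0 .$$

Put $y'_o=2y_o+\frac3{2\beta}(a_o-b_j)$ for $o\in O_j$, and $y'_o=2y_o$ for a valve. Put $X'=8X+5\beta^{-2}R^2I$. Then (C1), (C2) and (C4) hold for $(X',y')$. The matrix $C$ becomes $2C+\frac3{2\beta}V_0$, so (C3) holds as well. Finally, $X'_{ii}=O(u_i)$. $\square$

## 5 Handling Bursts: Queues and Token Buckets

**The Queueing Model:** Theorem 2 is the case $\theta=1$ of the next lemma, in which $\pi^*$ is not needed.

**Lemma 5.1.** *In the setting of Theorem 2, let $0<\theta\le1$ and let $\pi^*$ be a plan with zero drift. Put $\pi^\circ=\theta\bar\pi+(1-\theta)\pi^*$. In randomized polynomial time we can construct an online policy with expected total value at least $N\,\mathrm{val}(\pi^\circ)-1$ which, with probability at least $1-1/N$, keeps $Q_t(i)=O((\sigma_i\Lambda^{3/2}+R\Lambda^{5/2})/\theta)$ for all $t$ and $i$.*

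**Proof:** Let $\eta=1/(10N)$ and $\gamma=\eta/(2m)$.

We first estimate $\bar\pi$. For each type $j$, run the clairvoyant policy on random sequences with $j$ planted at a uniform time $\tau$, and average $q_jf_\tau(o)$ for $o\in O_j$. For the valves, average $f_\tau(i)$ over runs with nothing planted. The result is a plan $\hat\pi$. By Hoeffding's inequality, polynomially many runs give $|\hat\pi_o-\bar\pi_o|\le\gamma q_o$ for all $o\in O^+$, except with probability $1/(10N)$. Assume that this holds.

Let $\nu$ be the plan that is uniform on each menu and equals $1$ on the valves, so that $\nu_o\ge q_o/m$. Put
$$\pi=(1-\eta)\big(\theta\hat\pi+(1-\theta)\pi^*\big)+\eta\nu .$$
Then $\pi_o\ge\frac\theta2\hat\pi_o+2\gamma q_o\ge\frac\theta2(\bar\pi_o+\gamma q_o)$. So (5) holds with $\beta=\theta/2$.

Moreover, $\sum_{o\in O}|\pi_o-\pi^\circ_o|\le3\eta$, and $|\pi_i-\pi^\circ_i|\le2\eta$ for each valve. Hence
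$$N\,\mathrm{val}(\pi)\ge N\,\mathrm{val}(\pi^\circ)-\tfrac3{10},\qquad N\mu_\pi(i)\le\sigma_i+\tfrac12 .$$

Both $\ell$ and $H$ are $O(\Lambda)$. So Lemma 4.1 gives a certificate with
$$\sqrt{X_{ii}}=O\big((\sigma_i\Lambda^{1/2}+R\Lambda^{3/2})/\theta\big).$$
Adding $I$ to $X$ gives slack at least $I/N$ in (C2), (C3) and (C4). Thus the certificates that satisfy this bound, with a larger constant, form a bounded convex set. Within the subspace (C1), the set contains a ball whose radius has polynomial bit length. The ellipsoid method [12] therefore finds such a certificate in polynomial time.

Run the algorithm of Section 3, with $K=O(\Lambda)$ large enough that $\delta\le1/(4N^2)$. Lemma 3.1 gives the bound on the queues. The total failure probability is at most $\frac1{10N}+\frac1{4N^2}\le\frac1N$. The expected value lost is at most $\frac3{10}$ for changing the plan, $\frac12$ for halting, and $\frac1{10}$ for a failed estimate. $\square$

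**The Token Bucket Model:** We now prove Theorem 1, first for known $q$.

Given $N$ types, the best fractional sequence that respects $\sigma$ is the solution of a linear program. We use it as the clairvoyant policy. It has $Q_t\le\sigma$ and $\mathrm{val}(\bar\pi)\ge\mathrm{OPT}(\sigma)$. Let $\pi^*$ be an optimal solution of $\mathrm{LP}$, with valve $i$ set to the slack in the rate constraint of network $i$. This plan has zero drift. Let $L_i$ be the bound on queue $i$ from Lemma 5.1, and put $\sigma_i'=L_i+1$.

Divide time into epochs of $N$ steps. In each epoch, a fresh run of the policy of Lemma 5.1 *proposes* options. The exchange follows a proposal unless that would violate a bucket of size $\sigma'_i$. In that case it *rejects* the proposal and takes the empty option. The proposing policy ignores rejections. The buckets $\sigma'$ are then always respected.

**Lemma 5.2.** *If the queues of the proposals stay at most $L$ during an epoch, then at most $\sum_i\sigma'_i$ proposals are rejected in that epoch.*

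**Proof:** Fix $i$. Let $Q_t(i)$ be the queue of the proposals, which starts the epoch at zero, and let $Q'_t(i)$ be the actual queue. Put $E_t=(Q'_t(i)-Q_t(i))^+$, so that $E_0\le\sigma_i'$. Actual increments never exceed proposed ones, so $E_t$ never increases.

Suppose network $i$ causes a rejection at step $t$. Then
$$Q'_{t-1}(i)+1-\rho_i>L_i+1,\qquad Q_t(i)=Q_{t-1}(i)+1-\rho_i\le L_i .$$
So $E_{t-1}>1$ and $Q'_t(i)=Q'_{t-1}(i)-\rho_i$. Hence $E_t=E_{t-1}-1$. This can happen at most $\sigma_i'$ times. $\square$

The hypothesis of Lemma 5.2 fails with probability at most $1/N$, and a failure costs at most $N$. So the expected value per step is at least
$$\theta\,\mathrm{OPT}(\sigma)+(1-\theta)\,\mathrm{LP}-\Big(2+\sum_i\sigma'_i\Big)\Big/N.$$
Take $N=\lceil c\,(m\sum_i\sigma_i/\epsilon)^3\rceil$ for a large constant $c$. Since $k\le n\le\sum_i\sigma_i$ and $\theta\ge\epsilon$, the last term is at most $\epsilon/2$. Also $\ln(2mnN)=O(\ln(m\sum_i\sigma_i/\epsilon))$, so the buckets have the size claimed in Theorem 1.

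**Unknown Distributions:** Let $\hat q$ be the empirical distribution of the first $t_0$ impressions, and let $\Delta$ be its total variation distance from $q$. Then $\mathbf E\Delta\le\sqrt{m/t_0}$. We use the policy built for $\hat q$. If an unseen type arrives, we take empty options for the rest of the epoch.

The laws of an epoch under $q$ and $\hat q$ are within $N\Delta$ in total variation. So the clairvoyant value per step changes by $O(N\Delta)$. The same holds for our lower bound on the value per step of an epoch, which depends only on the proposals.

The value of $\mathrm{LP}$ drops by at most $(n+1)\Delta$. To see this, keep the conditional probabilities of the options, and then move mass at most $\Delta$ per network to empty options.

The total extra loss is $O(N\Delta)$. With $t_0=O(mN^2/\epsilon^2)$ its expectation is at most $\epsilon/2$. This proves Theorem 1. $\square$

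## 6 The Two Choice Problem

We prove Theorem 3 by constructing a certificate directly. The types are the edges. The edge $e=uv$ has two options, with vectors $e_u-\mathbf 1/n$ and $e_v-\mathbf 1/n$, so $R=\sqrt2$. Let $\pi$ give mass $1/(dn)$ to each option and zero to the valves. Then $\mu_\pi=0$ and $V_\pi=J/n$, where $J=I-\mathbf 1\mathbf 1^{\top}/n$. The state $x_t$ of Section 3 is the vector of loads minus their average.

Orient the edges, and let $\partial$ be the matrix with columns $e_u-e_v$. A *routing* is a matrix $\Phi$ with $\partial\Phi=J$. Its rows are indexed by edges and its columns by vertices. Let $g=10(1+\ln n)/\kappa$.

**Lemma 6.1.** *There are vectors $p_e$ and $p'_v$, all of squared length at most $2g$, such that $\Phi_{ev}=\langle p_e,p'_v\rangle$ is a routing.*

**Proof:** The achievable upper bounds on the squared lengths form a convex set, as one sees by taking scaled direct sums. By separation, it suffices to prove the following. For any positive probability vectors $\omega$ on the edges and $\nu$ on the vertices, some routing has a factorization with
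$$\sum_e\omega_e\|p_e\|^2\le g,\qquad\sum_v\nu_v\|p'_v\|^2\le g.$$
View $\omega$ and $\nu$ as diagonal matrices. By the singular value decomposition, it is enough that the singular values of $\omega^{1/2}\Phi\nu^{1/2}$ sum to at most $g$.

Take the electrical routing $\Phi=\omega^{-1}\partial^{\top}\mathcal L^{\dagger}$, where $\mathcal L=\partial\omega^{-1}\partial^{\top}$. The squares of the nonzero singular values are the nonzero eigenvalues $\lambda_1\ge\dots\ge\lambda_{n-1}$ of $\nu^{1/2}\mathcal L^\dagger\nu^{1/2}$. Let $\nu^{1/2}\psi_l$ be corresponding orthonormal eigenvectors. Then $\psi_l=\mathcal L^\dagger\nu\psi_l/\lambda_l$. Hence $\psi_l\perp\mathbf 1$ and $\psi_l^{\top}\mathcal L\psi_l=1/\lambda_l$.

Fix $r$, and map each vertex $v$ to $\psi(v)=(\psi_1(v),\dots,\psi_r(v))\in\mathbb R^r$. Then $\sum_v\nu_v\psi(v)\psi(v)^{\top}=I$. Let $T$ be the length of a shortest spanning tree of these points. We claim that $T\ge r^{3/2}/5$.

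For $r=1$, some $|\psi_1(v)|\ge1$ and the values sum to zero, so $T\ge1$. For $r\ge2$, mark $\lfloor r/2\rfloor$ equally spaced points on a closed walk of length $2T$ around the tree. Every $\psi(v)$ is within $3T/r$ of a marked point. The span of the marked points has codimension at least $r/2$, so the $\nu$-average squared distance to it is at least $r/2$. Thus $3T/r\ge\sqrt{r/2}$, and the claim follows.

A $2\kappa$-edge-connected multigraph has $\kappa$ edge-disjoint spanning trees [17]. Doubling the edges of $G$, we get $\sum_{uv}\|\psi(u)-\psi(v)\|\ge\kappa T/2$, where the sum is over the edges of $G$. By Cauchy–Schwarz,
$$\frac r{\lambda_r}\ge\sum_{l\le r}\frac1{\lambda_l}=\sum_{e=uv}\frac{\|\psi(u)-\psi(v)\|^2}{\omega_e}\ge\Big(\frac{\kappa T}2\Big)^2\ge\frac{\kappa^2r^3}{100}.$$
So $\sqrt{\lambda_r}\le10/(\kappa r)$. Summing over $r$ gives at most $g$. $\square$

**Proof of Theorem 3:** Let $\Phi_e\in\mathbb R^n$ be row $e$ of this routing, and let $P$ be the Gram matrix of the vectors $p'_v$. Then $\Phi_e\Phi_e^{\top}\preceq2gP$.

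For $e=uv$, give option $u$ the vector $y=d\,\Phi_e$ and option $v$ the vector $-d\,\Phi_e$. Give the valves $y=0$, and take $X=2gd^2P+2I$. Then $C=\partial\Phi/n=V_\pi$, so this is a certificate. Moreover,
$$X_{ii}\le4g^2d^2+2=O\big((d/\kappa)^2\log^2n\big).$$
Lemma 3.1 with $K=O(\log(nN))$ completes the proof. $\square$

## 7 Conclusion & Future Work

With independent, identically distributed arrivals, polylogarithmically larger buffers make up both for not knowing the future and for not solving the optimal control problem. One semidefinite program connects the clairvoyant and the online problems.

Three questions remain open. We do not know the right powers of the logarithm in Theorem 1. When all sets of $k$ networks are allowed, $\Lambda$ grows like $k\log n$ and the menus have size $n^{O(k)}$; the structure of the auction objectives may allow better bounds for large $k$. Finally, our proof uses the independence of the arrivals, and we do not know its analogue for Markovian traffic.

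## A Large Call Out Sets

We prove Theorem 4. In the instance below, any two consecutive impressions can cancel each other's bursts, but only if the option for the first is chosen with knowledge of the second.

Let $w=\lfloor k/(25\ln k)\rfloor$. There are $M=2w^2$ equally likely types. A *label* is a set of one or two types.

**Lemma A.1.** *One can assign a vector $g_P\in\{\pm1\}^k$ to each label $P$ so that every signed sum of the vectors of $w$ distinct labels has a coordinate of absolute value more than $\sqrt w/2$.*

**Proof:** Choose the vectors independently and uniformly. In a fixed signed sum, the coordinates are independent. Each coordinate $S$ has $\mathbf ES^2=w$ and $\mathbf ES^4\le3w^2$. By the Paley–Zygmund inequality, $\Pr[S^2>w/4]\ge3/16$. So the sum fails with probability at most $(13/16)^k<e^{-k/5}$. The number of signed sums is at most $(2M^2)^w\le k^{5w}\le e^{k/5}$. A union bound completes the proof. $\square$

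**Proof of Theorem 4:** The networks are $(i,+)$ and $(i,-)$ for $i\le k$, each with rate $\frac12$. A sign vector $g$ stands for calling the $k$ networks $(i,g(i))$. The menu of type $j$ contains $g_P$ and $-g_P$, with value $1$, for every label $P\ni j$. It also contains the empty option, with value $0$. Thus $m=M(2M+1)\le k^4$.

A clairvoyant policy splits the arrivals into consecutive pairs. On types $j,j'$ it plays $g_{\{j,j'\}}$ and then $-g_{\{j,j'\}}$. Each network is called exactly once per pair, so buckets of size $1$ are respected. Hence $\mathrm{OPT}(1,\dots,1)=\mathrm{LP}=1$.

Now take an online policy with buckets of size at most $\sqrt w/4$, and consider any $w$ consecutive steps. A label chosen at one step can be reused at a given later step only if the later type belongs to it. This has probability at most $2/M$. So some label is repeated with probability at most $w^2/M=\frac12$.

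Suppose no label is repeated and no empty option is used. By Lemma A.1, some network then receives more than $w/2+\sqrt w/4$ call outs, which violates its bucket. So with probability at least $\frac12$ the window contains an empty option. The loss per step is therefore at least $1/(2w)\ge1/k$. $\square$
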